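\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}

\title[Exceptional sets and short intervals]{Exceptional sets and short intervals in three hyperbolic counting problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the points of a lattice orbit in hyperbolic space near a closed geodesic, high in a cusp, or near a totally geodesic plane. Voskou proved that the error terms have square-root size for all base points outside a set of measure zero. We strengthen this in two directions. First, we bound the error on the exceptional set. In the hyperbolic plane it is $O(X^{(5-\kappa)/(8-\kappa)+\eps})$ outside a set of $\kappa$-dimensional Hausdorff measure zero, for $1\le\kappa\le2$. In particular, it is $O(X^{4/7+\eps})$ at almost every point of any rectifiable curve. Second, for almost every base point, the error in every interval $[X,X+Y]$ with $X^{1/3}\le Y\le X$ is $O(X^{1/6+\eps}Y^{1/2})$. This gives asymptotics in intervals much shorter than $X^{1/2}$. Both results have analogues in dimension three. The main new ingredient is a bound of Szemer\'edi--Trotter type for orbit points near horospheres.
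\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a cofinite Fuchsian group and let $\rho$ denote hyperbolic distance. The classical hyperbolic lattice counting problem asks for the number of $\gamma\in\Gamma$ with $2\cosh\rho(\gamma z,w)\le X$. Selberg obtained an asymptotic formula with error $O(X^{2/3})$ (see \cite[Chapter 12]{Iw}), and the expected bound is $O(X^{1/2+\eps})$. Chatzakos and Dimakis \cite{CD} proved the expected bound for cocompact $\Gamma$, fixed $w$ and almost every $z$. Voskou \cite{Vo} did the same for three problems in which $w$ is replaced by a closed geodesic, a cusp or a hyperplane.

These theorems give no information on a prescribed set of measure zero, such as the closed geodesic itself. They also give no asymptotic formula for a shell whose volume is less than the square root of the total volume. We address both points.

\subsection{The point-geodesic and point-cusp problems}
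Let $l=H\backslash\tilde l$ be a primitive oriented closed geodesic on $\Gamma\backslash\HH^2$, or let $\mathfrak a$ be a cusp with stabiliser $\Gamma_{\mathfrak a}$ and scaling matrix $\sigma_{\mathfrak a}$. We write $N(X;z)$ for either of the counts
\[
\#\{\gamma\in H\backslash\Gamma:\cosh\rho(\gamma z,\tilde l)\le X\},\qquad
\#\{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma:\operatorname{Im}(\sigma_{\mathfrak a}^{-1}\gamma z)\ge X^{-1}\}.
\]
As in \cite{Vo}, the error term is defined by
\[
N(X;z)=\sum_{1/2<s_j\le1}a_j(z)X^{s_j}+E(X;z),
\]
where $a_j(z)X^{s_j}$ is the leading term contributed by the small eigenvalue $s_j(1-s_j)$. Good \cite{Go} proved $E(X;z)=O(X^{2/3})$ for every $z$; see also \cite{CP}.

\begin{theorem}[Voskou {\cite[Theorems 2 and 5]{Vo}}]\label{thV}
For almost every $z$,
\[
E(X;z)=O_z\bigl(X^{1/2}(\log X)^{3/2}(\log\log X)^{1/2}\log\log\log X\bigr).
\]
\end{theorem}

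Our main result extends this, up to a factor $X^\eps$, to a family of bounds with smaller exceptional sets. Implied constants may always depend on $\Gamma$ and on the fixed geodesic, cusp or hyperplane.

\begin{theorem}\label{thdim}
Let $1\le\kappa\le2$. For all $z$ outside a set of $\kappa$-dimensional Hausdorff measure zero, and every $\eps>0$,
\[
E(X;z)=O_{z,\eps}\Bigl(X^{\frac{5-\kappa}{8-\kappa}+\eps}\Bigr).
\]
\end{theorem}

Thus $E(X;z)=O(X^{4/7+\eps})$ at almost every point of any rectifiable curve. Also, for $0<\eta\le1/14$, the bound $O(X^{1/2+\eta})$ can fail only on a set of dimension at most $2-12\eta/(1-2\eta)$.

The second result saves a power of $X$ over Theorem \ref{thV} in every interval of length at most $X^{2/3-\eps}$.

\begin{theorem}\label{thshort}
For almost every $z$ and every $\eps>0$, uniformly for $X\ge3$ and $0\le Y\le X$,
\[
E(X+Y;z)-E(X;z)=O_{z,\eps}\bigl(X^{1/6+\eps}Y^{1/2}+X^{1/3+\eps}\bigr).
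\]
\end{theorem}

Hence $N(X+Y;z)-N(X;z)$ is asymptotic to a positive constant times $Y$ whenever $X^{1/3+\eps}\le Y\le X$, with no exceptional values of $X$. Theorem \ref{thV} gives this only for $Y$ larger than $X^{1/2}$.

\begin{remark}
Theorems \ref{thdim} and \ref{thshort} also hold for the classical problem, for every cofinite $\Gamma$ and every fixed $w$. See Remark \ref{rempoint}.
\end{remark}

\begin{remark}
We do not expect the exponents $4/7$ and $1/3$ to be optimal. We do not prove the bound $X^{1/2+\eps}$, for all $\eps$, outside one set of dimension less than $2$. Nor do we lower the power of $\log X$ in Theorem \ref{thV}: for $\kappa=2$ our method gains nothing at frequencies below $X^{1/3}$.
\end{remark}

\subsection{The point-hyperplane problem}
Let $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$ be a cocompact lattice. Let $\mathcal P\subset\HH^3$ be a totally geodesic plane with stabiliser $H\subset\Gamma$, such that $H\backslash\mathcal P$ has finite area. This quotient is compact, as $\Gamma$ has no parabolic elements. Write
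\[
N(X;z)=\#\{\gamma\in H\backslash\Gamma:\cosh\rho(\gamma z,\mathcal P)\le X\}=\sum_{1<s_j\le2}a_j(z)X^{s_j}+E(X;z).
\]
Laaksonen \cite{La} proved $E(X;z)=O(X^{3/2})$ for every $z$. Voskou \cite[Theorem 3]{Vo} lowered the exponent to $1$ for almost every $z$, with the logarithmic factor of Theorem \ref{thV}.

\begin{theorem}\label{thplane}
In the point-hyperplane problem the following hold for every $\eps>0$.
\begin{itemize}
\item[(a)] Let $7/5\le\kappa\le3$. For all $z$ outside a set of $\kappa$-dimensional Hausdorff measure zero, $E(X;z)=O_{z,\eps}(X^{8/(5+\kappa)+\eps})$.
\item[(b)] For almost every $z$, uniformly for $X\ge3$ and $0\le Y\le X$,
\[
E(X+Y;z)-E(X;z)=O_{z,\eps}\bigl(X^{3/4+\eps}(1+Y^{1/2})\bigr).
\]
\end{itemize}
\end{theorem}

\subsection{The method}
In the hyperboloid model, the part of the error term at frequency $T$ is a sum of plane waves with frequencies near the light cone. We split this sum into angular sectors of width $T^{-1/2}$. Each sector counts orbit points near a piece of a horosphere.

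Spectral theory controls the second moments of the sector counts. Together with known $L^2$ estimates for the cone, this would give only the exponent $(4-\kappa)/(6-\kappa)$ in Theorem \ref{thdim}, which is $3/5$ on curves. We also control the third moments, by an incidence bound for horospheres. Its proof adapts the thickening method of Guth--Solomon--Wang \cite{GSW} (see also Bradshaw \cite{Br}) and Wolff's two-ends reduction. Invariance of Haar measure takes the place of the spacing hypotheses in \cite{GSW,Br}. To use the third moments we need maximal estimates with exponent greater than $2$. We pass from these to exceptional sets as in the study of divergence sets of dispersive equations \cite{BBCR}.

\subsection{Structure}
Section \ref{secmax} contains the maximal estimates, which do not involve $\Gamma$. In Section \ref{secorb} we prove the incidence bound and the moment estimates for sectors. The theorems are deduced in Section \ref{secproof}.

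\section{Maximal estimates}\label{secmax}

\subsection{Background theory}
Throughout, $n\in\{2,3\}$ and $d=n-1$. For $x=(x_0,x')$ and $y=(y_0,y')$ in $\R^{n+1}$, put $[x,y]=x_0y_0-x'\cdot y'$. Fourier transforms are taken with respect to $e^{i[x,\xi]}$. Fix $1\le\kappa\le n$ and put $\beta=n-\kappa$. We call a measure \emph{$\kappa$-dimensional} if every ball of radius $r$ has mass $O(r^\kappa)$. In this section $\nu$ is such a measure on $\R^{n+1}$. Later it will be carried by the points at which a maximal function is attained.

Let $T\ge2$. For a cap $\tau\subset S^d$ with centre $\omega$ and radius $\sigma\le1$, define
\begin{gather*}
\Box_\tau=\{\xi:|\xi_0|\le T,\ |\xi'-\xi_0\omega|\le T\sigma,\ |\xi_0-\xi'\cdot\omega|\le T\sigma^2\},\\
\|y\|_\tau=\sup_{\xi\in\Box_\tau}|[y,\xi]|,\qquad W_\tau(y)=|\Box_\tau|(1+\|y\|_\tau)^{-10}.
\end{gather*}
A \emph{plate} over $\tau$ is a set $C\Box_\tau\cap\{|\xi_0|\ge T/C\}$, with $C$ a constant. If $\tau'$ is a smaller cap centred within $O(\sigma)$ of $\omega$, then $\Box_{\tau'}\subset C\Box_\tau$.

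Write $\xi_\pm=\xi_0\pm\xi'\cdot\omega$, and let $\xi_\perp$ be the part of $\xi'$ orthogonal to $\omega$. The \emph{Lorentz rescaling}
\[
(\xi_+,\xi_\perp,\xi_-)\mapsto(\sigma^2\xi_+,\sigma\xi_\perp,\xi_-)
\]
preserves the cone. It maps plates over subcaps of $\tau$ of radius $\sigma'$ into plates over caps of radius $\asymp\sigma'/\sigma$, with $T\sigma^2$ in place of $T$.

Let $\theta$ run over caps of radius $T^{-1/2}$ with $T^{-1/2}$-separated centres. Let $F=\sum_\theta F_\theta$, where $F_\theta$ is a Schwartz function with Fourier support in a plate over $\theta$. Convolution with a reproducing kernel gives, for $r\ge1$,
\begin{equation}\label{lc}
|F_\theta|^r\ll|F_\theta|^r*W_\theta,\qquad \int|G|^r\,d\nu\ll S^{1+\beta}\|G\|_r^r,
\end{equation}
the latter whenever $\widehat G$ is supported in a ball of radius $O(S)$.

Let $\mathcal C_S$ denote the cone $\{|\xi_0|=|\xi'|\asymp S\}$. We use three known results.
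\begin{itemize}
\item[(A)] (Bennett--Carbery--Tao \cite{BCT}.) Let $n=2$. Suppose that $\widehat G_1,\widehat G_2,\widehat G_3$ are supported within $O(1)$ of three pieces of $\mathcal C_S$ whose directions $\xi'/\xi_0$ are pairwise $\gg1$ apart. Then $\|G_1G_2G_3\|_1\ll_\eps S^\eps\prod_i\|G_i\|_2$.
\item[(B)] (Bourgain--Demeter \cite[Theorem 1.2]{BD}, after Lorentz rescaling.) Let $p=2(n+1)/(n-1)$. Suppose that the $\widehat G_{\tau'}$ are supported in plates over boundedly overlapping caps of radius $\sigma/K$, centred within $O(\sigma)$ of each other. Then $\|\sum G_{\tau'}\|_p\ll_\eps K^\eps(\sum\|G_{\tau'}\|_p^2)^{1/2}$.
\item[(C)] (Erdo\u gan \cite{Er} for $n=2$, Cho--Ham--Lee \cite{CHL} for $n=3$.) If $\widehat G$ is supported within $O(1)$ of $\mathcal C_S$, then $\int|G|^2d\nu\ll_\eps S^{1+\beta/2+\eps}\|G\|_2^2$.
\end{itemize}
Results (A) and (C) are usually stated on a ball. For the global forms, cover $\R^{n+1}$ by unit balls $B$ and multiply by functions $\phi_B$ with Fourier support in the unit ball, such that $\phi_B\ge1$ on $B$ and $\sum_B\phi_B^2\ll1$.

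Let $K$ be a large integer depending only on $\eps$. For $\sigma=K^jT^{-1/2}\le1$ with $j\ge1$, group the $\theta$ by the cube of the grid $\sigma\mathbb Z^n$ containing their centres. We regard each group $\tau$ as a cap of radius $\sigma$ centred at one of its members, and put $F_\tau=\sum_{\theta\in\tau}F_\theta$. This gives a forest whose leaves are the $\theta$. It has $O_K(1)$ roots and depth at most $\log T/\log K$, and each node has $O(K^n)$ children.

\subsection{An estimate from trilinear restriction}

\begin{proposition}\label{proptri}
Let $n=2$ and $2\le q\le2+\kappa/3$. For every $\alpha>0$,
\[
\nu\{|F|>\alpha\}\ll_\eps T^{1+\beta/2+\eps}\alpha^{-q}\sum_\theta\|F_\theta\|_q^q.
\]
\end{proposition}

\begin{proof}
We use the broad--narrow argument of Bourgain--Guth \cite{BG}. Call two children of a node of radius $\sigma$ \emph{separated} if their centres are at least $C_0\sigma/K$ apart, where $C_0$ is a large constant independent of $K$.

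Suppose that $|F_\tau(x)|\ge\lambda$. The children with $|F_{\tau'}(x)|\ge c\lambda K^{-2}$ contribute at least $\lambda/2$. Either three of them are pairwise separated, or there are only $O(1)$ of them and one has $|F_{\tau'}(x)|\ge\lambda/C$, with $C$ independent of $K$. Descending from a root, we find a number $\alpha'\gg_\eps T^{-\eps}\alpha$ with the following property. If $|F(x)|>\alpha$, then either $|F_\theta(x)|\ge\alpha'$ for some $\theta$, or
\begin{equation}\label{broad}
|F_{\tau_i}(x)|\ge\alpha'\qquad(i=1,2,3)
\end{equation}
for pairwise separated children $\tau_1,\tau_2,\tau_3$ of some node $\tau$.

The set $\{\|y\|_\theta\le r\}$ is covered by $O(T^{1/2})$ balls of radius $rT^{-1/2}$. Hence $W_\theta*\nu\ll T^{3/2}T^{(1-\kappa)/2}=T^{1+\beta/2}$. By \eqref{lc} we have $\int|F_\theta|^qd\nu\ll T^{1+\beta/2}\|F_\theta\|_q^q$, which deals with the first alternative.

Now fix $\tau$ of radius $\sigma$ and three separated children, and put $S=T\sigma^2$. Let $k_\theta$ be a reproducing kernel for $F_\theta$, with $\|k_\theta\|_1\ll1$ and Fourier support in a plate over $\theta$. Define
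\[
G_i=\sum_{\theta\in\tau_i}\bigl(F_\theta\mathbf 1_{|F_\theta|>c\alpha'S^{-1/2}}\bigr)*k_\theta.
\]
There are $O(S^{1/2})$ leaves in $\tau$, so $|F_{\tau_i}-G_i|\le\alpha'/2$ if $c$ is small. Thus \eqref{broad} implies that $x$ lies in the set $\mathcal B$ where all three $|G_i|$ are at least $\alpha'/2$. Since the plates have bounded overlap,
\begin{equation}\label{energy}
\sum_i\|G_i\|_2^2\ll(S^{1/2}/\alpha')^{q-2}\sum_{\theta\in\tau}\|F_\theta\|_q^q.
\end{equation}

Apply the Lorentz rescaling of $\tau$, and mark rescaled objects by a tilde. A unit ball now corresponds to a box of dimensions $1\times\sigma\times\sigma^2$. So $\|\tilde G_i\|_2^2=\sigma^{-3}\|G_i\|_2^2$, and $\tilde\nu$ gives mass $\ll\sigma^{-1}(r\sigma)^\kappa$ to balls of radius $r$. For a unit ball $B$, put $e_B=\sum_i\|\phi_B\tilde G_i\|_2^2$. Applying \eqref{lc} and then (A) to $\prod_i\phi_B\tilde G_i$, we obtain
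\[
(\alpha')^3\tilde\nu(\tilde{\mathcal B}\cap B)\ll\sigma^{\kappa-1}S^{3-\kappa+\eps}e_B^{3/2}.
\]
Also $\tilde\nu(B)\ll\sigma^{\kappa-1}$. Take the geometric mean of these bounds with weights $2/3$ and $1/3$, and sum over $B$. This gives
\[
(\alpha')^2\nu(\mathcal B)\ll\sigma^{\kappa-4}S^{2-2\kappa/3+\eps}\sum_i\|G_i\|_2^2
=T^{1+\beta/2}S^{-\kappa/6+\eps}\sum_i\|G_i\|_2^2.
\]
Insert \eqref{energy} and note that $(q-2)/2\le\kappa/6$. Each $\theta$ lies in $O(\log T)$ nodes, so summing over nodes and triples finishes the proof.
\end{proof}

\subsection{An estimate from decoupling}
Let $p=2(n+1)/(n-1)$. The next lemma is a weighted form of refined decoupling, which is due to Guth--Iosevich--Ou--Wang \cite{GIOW}. See \cite{MO} for a version for the cone and \cite{CLPY} for another weighted formulation.

\begin{lemma}\label{lemdec}
Let $m_\theta>0$ satisfy $m_\theta(x+y)\le(1+\|y\|_\theta)^{10}m_\theta(x)$, and let $m=\sum_\theta m_\theta$. Then
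\[
\int|F|^pm^{1-p/2}\,dx\ll_\eps T^\eps\sum_\theta\int|F_\theta|^pm_\theta^{1-p/2}\,dx.
\]
\end{lemma}

\begin{proof}
Replace $m_\theta(x)$ by $\inf_ym_\theta(x+y)(1+K^{-2}\|y\|_\theta)^{10}$. This changes it by a factor at most $K^{20}$, and the hypothesis now holds with $K^{-2}\|y\|_\theta$ in place of $\|y\|_\theta$. Put $m_\tau=\sum_{\theta\in\tau}m_\theta$ and $I(\tau)=\int|F_\tau|^pm_\tau^{1-p/2}$.

Fix a node $\tau$. Let $\varphi$ be a Schwartz function adapted to $\{\|y\|_\tau\le K^2\}$, with Fourier support in $K^{-2}\Box_\tau$. Put $\varphi_x=\varphi(\cdot-x)$. For each child $\tau'$ we have $K^{-2}\Box_\tau\subset C\Box_{\tau'}$. So (B) and H\"older's inequality give
\[
\|\varphi_xF_\tau\|_p^p\ll K^\eps\Bigl(\sum_{\tau'}\|\varphi_xF_{\tau'}\|_p^2\Bigr)^{p/2}
\le K^\eps m_\tau(x)^{p/2-1}\sum_{\tau'}m_{\tau'}(x)^{1-p/2}\|\varphi_xF_{\tau'}\|_p^p.
\]
Multiply by $m_\tau(x)^{1-p/2}$ and integrate in $x$. Translation by $y$ changes $m_\tau$ and $m_{\tau'}$ by a factor at most $C(1+K^{-2}\|y\|_\tau)^{10}$. Hence $I(\tau)\le C_\eps K^\eps\sum_{\tau'}I(\tau')$, with $C_\eps$ independent of $K$. For large $K$, iteration loses at most $T^{2\eps}$. Finally, the left side of the lemma is $\ll_K\sum I(\tau)$, summed over the roots.
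\end{proof}

The next lemma rests on an overlap count of the kind used in \cite{GWZ}.

\begin{lemma}\label{lemkak}
For functions $b_\theta\ge0$,
\[
\int\Bigl(\sum_\theta b_\theta*W_\theta\Bigr)^2d\nu\ll_\eps T^{1+\beta/2+\eps}\sum_\theta\|b_\theta\|_2^2.
\]
\end{lemma}

\begin{proof}
We have $W_\theta\ll W_\theta*\varphi_\theta$ for some $\varphi_\theta\ge0$ of integral $1$ with Fourier support in $\Box_\theta$. So it suffices to treat $g=\sum g_\theta$, where $\widehat g_\theta$ is supported in $\Box_\theta$ and $\|g_\theta\|_2\ll\|b_\theta\|_2$. Split $g$ into pieces $g_\Xi$ with frequencies $|\xi|\asymp\Xi$, for dyadic $1\le\Xi\ll T$. The first piece includes $|\xi|\le1$.

Let $\xi\in\Box_\theta$. For every $\omega\in\theta$ we have $|\xi'-\xi_0\omega|\le2T^{1/2}$ and $|\xi_0-\xi'\cdot\omega|\le3$. On $S^1$, the first inequality defines a set of length $O(T^{1/2}/|\xi|)$. On $S^2$, the second defines a set of area $O(1/|\xi|)$. There are $O(T)$ caps in all. So in both cases $\xi$ lies in $O(T/(1+|\xi|))$ boxes, and
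\[
\|g_\Xi\|_2^2\ll(T/\Xi)\sum_\theta\|b_\theta\|_2^2.
\]

It remains to show that $\int|g_\Xi|^2d\nu\ll\Xi T^{\beta/2+\eps}\|g_\Xi\|_2^2$. For $\Xi\ll T^{1/2}$ this follows from \eqref{lc}. For larger $\Xi$, put $\lambda=\Xi/T$. Since $|[\xi,\xi]|\ll T$ on each box, $g_\Xi(\lambda\,\cdot)$ has Fourier support within $O(1)$ of $\mathcal C_{\lambda\Xi}$. Then (C) gives the factor $\lambda^{-1-\beta}(\lambda\Xi)^{1+\beta/2+\eps}\ll\Xi T^{\beta/2+\eps}$.
\end{proof}

\begin{proposition}\label{propdec}
For $q=2+2/n$,
\[
\int|F|^q\,d\nu\ll_\eps T^{1+\beta(1-1/(2n))+\eps}\sum_\theta\|F_\theta\|_q^q.
\]
\end{proposition}

\begin{proof}
Discard the $F_\theta$ that vanish identically. Put $m_\theta=|F_\theta|^{q/2}*W_\theta$ and $A=\sum\|F_\theta\|_q^q$. Since $(q/2)(p/2-1)=p-q$, \eqref{lc} gives $|F_\theta|^pm_\theta^{1-p/2}\ll|F_\theta|^q$.

Translation by $y$ changes $m$ by a factor $O((1+T|y|)^{10})$. So the second inequality in \eqref{lc} remains valid for $F$ with the weight $m^{1-p/2}$ on both sides. Lemmas \ref{lemdec} and \ref{lemkak} now give
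\[
\int|F|^pm^{1-p/2}d\nu\ll T^{1+\beta+\eps}A,\qquad\int m^2d\nu\ll T^{1+\beta/2+\eps}A.
\]
By H\"older's inequality, $\int|F|^qd\nu$ is at most the product of these integrals raised to the powers $q/p=1-1/n$ and $1/n$.
\end{proof}

For other maximal estimates in terms of such sector norms, see \cite{GLRS}.

\section{Orbit points near horospheres}\label{secorb}

\subsection{Background theory}
We use the model $\HH^n=\{z:[z,z]=1,\ z_0>0\}$, with origin $o$ and isometry group $G=\mathrm{SO}_0(1,n)$. We write $\EE$ and $\PP$ for expectation and probability when $g\in\Gamma\backslash G$ is chosen according to Haar measure.

For the geodesic or the hyperplane, the hyperbolic sine of the distance from $z$ is $|[z,v^*]|$, for a vector $v^*$ with $[v^*,v^*]=-1$. In this case let $\Lambda$ be the multiset $\{\pm\gamma^{-1}v^*:\gamma\in H\backslash\Gamma\}$, and let $U(X)=(X^2-1)^{1/2}$. For the cusp, $1/\operatorname{Im}(\sigma_{\mathfrak a}^{-1}z)=[z,v^*]$ for a null vector $v^*$. In this case let $\Lambda=\Gamma v^*$ and $U(X)=X$. Put
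\[
\cN(U;z)=\#\{v\in\Lambda:0<[z,v]\le U\}.
\]
In all cases $N(X;z)-\cN(U(X);z)$ is independent of $X$.

Let $\cV=Gv^*$. The multiset $\Lambda$ is locally finite in $\cV$, and the stabiliser of $v^*$ in $\Gamma$ is cocompact in its stabiliser in $G$. So, for compact $Q\subset\cV$, the $g$ for which $g^{-1}\Lambda$ meets $Q$ form a relatively compact subset of $\Gamma\backslash G$. Hence
\begin{equation}\label{finite}
\sup_{g\in G}\#(g^{-1}\Lambda\cap Q)<\infty.
\end{equation}

Let $u_j$ be the orthonormal eigenfunctions with eigenvalues $s_j(d-s_j)<d^2/4$. Let $\cM(U;\cdot)$ be the orthogonal projection of $\cN(U;\cdot)$ onto their span, and put $\cE=\cN-\cM$. The next lemma contains all the spectral information that we need.

\begin{lemma}\label{lemspec}
Let $U\ge2$ and $0\le h\le U$.
\begin{itemize}
\item[(a)] For $k\ge1$, we have $\partial_U^k\cM(U;z)\ll_kU^{d-k}\sum_j|u_j(z)|$.
\item[(b)] $\|\cE(U+h;\cdot)-\cE(U;\cdot)\|_2^2\ll U^{d-1}h\log^2U$.
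\item[(c)] For $X\ge2$, the function $E(X;z)-\cE(U(X);z)$ has derivative $O_z(X^{d/2-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
For the cusp, $\cM$ equals the main term, so (a) and (c) are clear. Part (b) follows from the Mellin--Plancherel formula and the unitarity of the scattering matrix, and is proved in \cite[\S3.2.1]{Vo}.

In the other cases write $U=\sinh r$. Let $u$ be an eigenfunction or Eisenstein series with eigenvalue $d^2/4+t^2$, and let $\hat u$ be its period. Unfolding \cite{Hu,CP,La} shows that the spectral coefficient of $\cN(U;\cdot)$ at $u$ is
\[
2\overline{\hat u}\int_0^ry_t(r')\cosh^{d/2}r'\,dr',
\]
where $y_t(0)=1$, $y_t'(0)=0$ and
\[
y_t''+\Bigl(t^2+\frac{d(d-2)}{4\cosh^2r}\Bigr)y_t=0.
\]
The same papers show that the spectral measure weighted by $|\hat u|^2$ gives mass $O(T)$ to $\{|t|\le T\}$, for $T\ge1$; see \cite[Lemma 4.3]{CP} and \cite[Lemma 3.3]{La}.

For $t\ge0$, Gronwall's inequality gives $y_t\ll1+r$ and $y_t'\ll1+t$. For $t\ge1$ we may also use the equation to integrate by parts. The coefficient of the increment in (b) is therefore $\ll|\hat u|U^{d/2}\log U\min(h/U,1/t)$. Parseval's identity gives (b).

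For a small eigenvalue, $y_t=Ce^{(s_j-d/2)r}+O(1)$, and all derivatives of $y_t$ are $O(e^{dr/2})$. This gives (a). It also gives $y_t\cosh^{d/2}r=C'\frac d{dr}\cosh^{s_j}r+O(e^{dr/2})$. As $X=\cosh r$, part (c) follows.
\end{proof}

\begin{remark}\label{rempoint}
For the classical problem in $\HH^2$, take $\Lambda=\{\gamma w:\gamma\in\Gamma\}$ and $U(X)=X/2$. The period is replaced by $u(w)$, and the weighted spectral mass is $O(T^2)$ by the local Weyl law \cite[Proposition 7.2]{Iw}. This is offset by the extra factor $(1+t)^{-1/2}$ in the standard bounds for the spherical transform of a ball and its radial derivative (see \cite[\S2]{CD}). So \eqref{finite} and Lemma \ref{lemspec} hold, and the rest of the paper applies unchanged.
\end{remark}

For smooth $\phi$ supported on $U\asymp X$, put $\cE[\phi](z)=\int\phi(U)\,d\cE(U;z)$. Integration by parts and Lemma \ref{lemspec}(b) give, for any $U_0\asymp X$,
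\begin{equation}\label{L2}
\|\cE[\phi]\|_2\ll X^{d/2}\log X\int|\phi'(U)|\Bigl|\frac{U-U_0}X\Bigr|^{1/2}dU.
\end{equation}
We have $\Delta\cE[\phi]=\cE[(U^2-[v^*,v^*])\phi''+nU\phi']$. As $n\le3$, elliptic regularity and the Sobolev inequality then give, for every $z$,
\begin{equation}\label{pointwise}
\cE[\phi](z)\ll_zX^{d/2}\log X\max_{k\le3}X^k\|\phi^{(k)}\|_\infty.
\end{equation}

\subsection{Boxes and sectors}
Write $v_\pm=v_0\pm v_1$ and $v_\perp=(v_2,\dots,v_n)$. The group $G$ contains the maps
\begin{align*}
a_\lambda&:(v_+,v_\perp,v_-)\mapsto(\lambda v_+,\ v_\perp,\ v_-/\lambda),\\
n_y&:(v_+,v_\perp,v_-)\mapsto(v_++2y\cdot v_\perp+|y|^2v_-,\ v_\perp+yv_-,\ v_-).
\end{align*}
For a cube $I\subset\R^d$ and $0<\delta\le1/2$, define
\[
B(I,\delta)=\{v\in\cV:|v_+-1|\le\delta,\ v_\perp/v_+\in I\},\qquad Z_g(I,\delta)=\#(g^{-1}\Lambda\cap B(I,\delta)).
\]
When $I=[-L,L]^d$ we write $B(L,\delta)$ and $Z_g(L,\delta)$. The unipotent group opposite to $\{n_y\}$ fixes $v_+$ and translates $v_\perp/v_+$. So the distribution of $Z_g(I,\delta)$ is unchanged when $I$ is translated, and \eqref{finite} gives
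\begin{equation}\label{trivial}
Z_g(I,1/2)\ll|I|\qquad\text{if }|I|\ge1.
\end{equation}

Let $\Omega_k=\{tz:2^{-k}\le t\le2^k,\ z\in\HH^n,\ \rho(z,o)\le k\}$. For $x\in\Omega_8$, $\omega\in S^d$ and large $X$, define the sector
\[
S(s,\delta)=\bigl\{w\in\cV:\bigl|w'/|w'|-\omega\bigr|\le s,\ \bigl|[x,w]/X-1\bigr|\le\delta\bigr\}.
\]

\begin{lemma}\label{lemgeo}
There are constants $c,C>0$ and an element $h=h(x,\omega,X)\in G$ such that, whenever $cXs\ge1$ and $s^2\le\delta\le c$,
\[
hB(cXs,c\delta)\subset S(s,\delta)\subset hB(CXs,C\delta).
\]
\end{lemma}

\begin{proof}
After a rotation, $\omega$ is the first basis vector. We have $x_-\asymp1$. Put $y=-x_\perp/x_-$ and $\lambda=[x,x]/(2x_-)$, both of which are $O(1)$. Let $h^{-1}=a_{x_-/(2X)}n_y$. Then $\tilde w=h^{-1}w$ satisfies
\[
\tilde w_+=([x,w]-\lambda w_-)/X,\qquad\tilde w_\perp=w_\perp+yw_-,\qquad\tilde w_-=2Xw_-/x_-.
\]
Recall that $w_+w_--|w_\perp|^2$ is constant on $\cV$. If $w\in S(s,\delta)$, then $w_+\asymp X$, $w_\perp\ll Xs$ and $w_-\ll Xs^2$. This gives the second inclusion. If $\tilde w\in B(cXs,c\delta)$, then $\tilde w_-\ll(cXs)^2$. Hence $w_-\ll c^2Xs^2$, $w_\perp\ll cXs$, $[x,w]/X-1\ll c\delta$ and $w_+\asymp X$. For small $c$ this gives the first inclusion.
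\end{proof}

In particular, by \eqref{trivial}, $g^{-1}\Lambda$ has $O(X^d)$ elements with $w_0\asymp X$, uniformly in $g$.

From now on $R$ is a large parameter and $\eta>0$ is small and fixed. We write $A\lessapprox B$ for $A\ll_\eta R^{C\eta}B$, with $C$ absolute. A quantity is \emph{negligible} if it is $O(R^{-A})$ for every $A$. A \emph{band function} is a function $\psi$ from a fixed bounded subset of the Schwartz space on $\R$, with $\widehat\psi$ supported in $\{1/2\le|\xi|\le2\}$.

Let $0<s\le1$, and let $\theta$ run over the caps of radius $s$ centred at a maximal $s$-separated subset of $S^d$. Let $\chi_\theta\ge0$ be smooth, supported in the double of $\theta$, with $k$th derivatives $O(s^{-k})$. For a band function $\psi$ and a large constant $C_1$, define
\[
f(x)=\sum_w\psi\bigl(T([x,w]/X-1)\bigr),\qquad
f_\theta(x)=\sum_w\chi_\theta(w'/|w'|)\,\psi\bigl(T([x,w]/X-1)\bigr).
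\]
Here and below, $w$ runs over the elements of $g^{-1}\Lambda$ with $X/C_1\le w_0\le C_1X$.

Fix $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2^{-9},2^9]$. Suppose that $R^\eta\ll X,T\le R^5$. For $tz\in\Omega_8$ and $\phi(U)=\zeta(U/X)\psi(T(tU/X-1))$, we have
\begin{equation}\label{fE}
f(tz)=\cE[\phi](gz)+O_A\Bigl(R^{-A}\sum_j|u_j(gz)|\Bigr).
\end{equation}
Indeed, the tails of $\psi$ are negligible. The contribution of $\cM$ is controlled by Lemma \ref{lemspec}(a) and Taylor's formula, because all moments of $\psi$ vanish.

\begin{lemma}\label{lemsector}
If also $sT\gg R^\eta$, then $\EE\sum_\theta\int_{\Omega_7}|f_\theta|^2\lessapprox X^d/T$.
\end{lemma}

\begin{proof}
By \eqref{fE}, and \eqref{L2} with $U_0=X/t$, we have $\EE\int_{\Omega_8}|f|^2\lessapprox X^d/T$.

The term indexed by $w$ has Fourier support in $\{tw/X:T/2\le|t|\le2T\}$. So $f_\theta$ is obtained from $f$ by the Fourier multiplier $\chi_\theta(\operatorname{sgn}(\xi_0)\xi'/|\xi'|)\,b(\xi/T)$, where $b$ is a fixed cutoff to $|\xi_0|\asymp|\xi'|\asymp1$. Its kernel is $O_A(T^{n+1}(1+sT|y|)^{-A})$, and $f\ll X^d$. So on $\Omega_7$ we may apply the multiplier to $f\mathbf 1_{\Omega_8}$ instead, with negligible error. The multipliers have bounded overlap, and the lemma follows from Plancherel's theorem.
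\end{proof}

\subsection{The incidence bound}

\begin{lemma}\label{lemvar}
Let $\eps>0$, $1\le L\le R^2$ and $R^{-3}\le\delta\le1/2$. Then $Z=Z_g(L,\delta)$ satisfies
\[
\EE\bigl(Z^2\mathbf 1_{Z\ge R^\eps L^d\delta}\bigr)\ll_\eps R^\eps L^d\delta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal T(L,\delta,a)$ be the $L^2(\Gamma\backslash G)$-norm of $(Z_g(L,\delta)-a)_+$. Let $K\asymp R^{\eta-\eta^2}$ be a power of $2$. We claim that, for $\delta\le R^{-4\eta}$ and $1\le L\ll R^2$,
\begin{equation}\label{rec}
\mathcal T(L,\delta,Ca/K)\le(C/K)\,\mathcal T(CL,R^\eta\delta,a)+O\bigl(R^{C\eta}(L^d\delta)^{1/2}\bigr).
\end{equation}

With $c$ as in Lemma \ref{lemgeo}, put $s^2=\delta/c$ and $X=L/(cs)$. Choose $\chi_\theta=1$ on $\theta$. Fix a Schwartz function $\Phi\ge\mathbf 1_{[-1,1]}$ with Fourier support in $[-1,1]$. For $x\in\Omega_7$ and each $\theta$, Lemma \ref{lemgeo} provides $h\in G$ with
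\[
Z_{gh}(L,\delta)\le\sum_w\chi_\theta(w'/|w'|)\,\Phi\bigl(s^{-2}([x,w]/X-1)\bigr).
\]
A Littlewood--Paley decomposition gives
\[
\Phi(t)=K^{-1}\Phi_0(t/K)+\sum_{1\le2^j<K}2^{-j}\psi_j(t/2^j),
\]
where $\Phi_0$ has bounded Schwartz seminorms and the $\psi_j$ are band functions.

By Lemma \ref{lemgeo}, the term with $\Phi_0$ contributes at most $(C/K)Z_{gh}(CL,R^\eta\delta)$. Its tail is negligible because $R^\eta/K\gg R^{\eta^2}$. The term with $\psi_j$ is $2^{-j}f_\theta(x)$ with $T=2^{-j}s^{-2}$, and here $sT\gg R^\eta$. By Lemma \ref{lemsector}, its mean square over $g$, $x$ and $\theta$ is $\lessapprox2^{-2j}s^dX^d/T\ll L^d\delta$. Since $gh$ has the same distribution as $g$, \eqref{rec} follows.

Let $J\ge0$ be the least integer with $R^{J\eta}\delta>R^{-4\eta}$, so that $J\le3/\eta$. Apply \eqref{rec} $J$ times. By \eqref{trivial}, the last $\mathcal T$ vanishes for some $a\ll_\eta L^d$, and
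\[
(C/K)^Ja\ll_\eta R^{J\eta^2}R^{-J\eta}L^d\le R^{7\eta}L^d\delta.
\]
The accumulated errors are $\lessapprox(L^d\delta)^{1/2}$, because $K\ge R^{\eta/2}$. Thus
\[
\mathcal T(L,\delta,R^{8\eta}L^d\delta)^2\lessapprox L^d\delta.
\]
The lemma follows on taking $\eta$ small in terms of $\eps$.
\end{proof}

Lemma \ref{lemvar} bounds $\PP(Z\ge a)$ by about $L^d\delta/a^2$. The next lemma gains a further factor $L^d\delta/a$. It is the key step of the paper.

\begin{lemma}\label{lemST}
Let $\eps>0$, $1\le L\le R$ and $R^{-3}\le\delta\le1/2$. For $a\ge R^\eps(1+L^d\delta)$,
\[
\PP\bigl(Z_g(L,\delta)\ge a\bigr)\ll_\eps R^\eps(L^d\delta)^2a^{-3}.
\]
\end{lemma}

\begin{proof}
Call two dyadic cubes $I,J\subset\R^d$ \emph{partners} if they have the same side $\ell$, with $1\le\ell\ll L$, and $\ell\le\operatorname{dist}(I,J)\le C\ell$. Each cube has $O(1)$ partners.

Suppose that $Z=Z_g(L,\delta)\ge a$. Let $Z_I$ be the number of these $Z$ points with $v_\perp/v_+\in I$. By \eqref{trivial}, unit cubes contain $O(1)$ points. So all but $O(Z)$ pairs of points lie in partner cubes, and
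\[
Z^2\ll\sum_{I,J}Z_IZ_J\le\max_{I,J}\min(Z_I,Z_J)\sum_{I,J}(Z_I+Z_J)\ll Z\log R\,\max_{I,J}\min(Z_I,Z_J),
\]
where $I,J$ run over partners. Hence some partners both contain at least $b=ca/\log R$ points. There are $O((L/\ell)^d)$ relevant pairs of side $\ell$. So it suffices to prove, for fixed partners and $\eta$ small in terms of $\eps$, that
\begin{equation}\label{two}
\PP\bigl(Z_g(I,\delta)\ge b,\ Z_g(J,\delta)\ge b\bigr)\lessapprox(\ell^d\delta)^2b^{-3}.
\end{equation}

By translation we may assume that $I,J\subset[-C\ell,C\ell]^d$. By \eqref{trivial} we may assume that $b\ll\ell^d$. Put $\delta_1=R^{-2\eta}b/\ell^d$, so that $\delta\le\delta_1\ll R^{-2\eta}$. Let $k=a_{1+t}n_y$, where $t$ and $y$ are chosen uniformly with $|t|\le\delta_1$ and $|y|\le\delta_1/\ell$. We may replace $g$ by $gk^{-1}$ in \eqref{two}.

Fix $g$, and suppose that $kw\in B(I,\delta)$ and $kv\in B(J,\delta)$. The formulas for $a_\lambda$ and $n_y$ show that $w,v\in B(C\ell,C\delta_1)$. They also show that $w_\perp$ and $v_\perp$ lie within $O(\delta_1\ell)$ of $I$ and $J$ respectively. Thus $|w_\perp-v_\perp|\gg\ell$.

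Conversely, fix $w,v\in B(C\ell,C\delta_1)$ with $|w_\perp-v_\perp|\gg\ell$. Since $w_-,v_-\ll\ell^2$, the function $y\mapsto(n_yw)_+-(n_yv)_+$ has gradient $2(w_\perp-v_\perp)+O(\delta_1\ell)$. It is therefore $O(\delta)$ with probability $O(\delta/\delta_1)$. Given $y$, the condition $|(kw)_+-1|\le\delta$ holds with probability $O(\delta/\delta_1)$ in $t$. So the pair contributes with probability $O((\delta/\delta_1)^2)$.

Put $Z'=Z_g(C\ell,C\delta_1)$. We have shown that the mean over $k$ of $Z_{gk^{-1}}(I,\delta)Z_{gk^{-1}}(J,\delta)$ is $O((\delta/\delta_1)^2(Z')^2)$, and that both factors are at most $Z'$. By Markov's inequality, the left side of \eqref{two} is
\[
\ll b^{-2}(\delta/\delta_1)^2\,\EE\bigl((Z')^2\mathbf 1_{Z'\ge b}\bigr).
\]
As $b=R^{2\eta}\ell^d\delta_1$, Lemma \ref{lemvar} shows that the expectation is $\lessapprox\ell^d\delta_1$. This proves \eqref{two}.
\end{proof}

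\subsection{Moments of the sector counts}
Now take $R=X$ and $V=X^d$. Let $X^{4\eta}\le T\le V$ and $s=X^\eta T^{-1/2}$. Choose the $\chi_\theta$ to form a partition of unity, so that $f=\sum f_\theta$.

Let $\Psi$ be the convolution of $\mathbf 1_{\Omega_6}$ with a Schwartz approximate identity at scale $X^{-\eta}$ whose Fourier support lies in $\{|\xi|\le X^\eta\}$. Then $\Psi\ge1/2$ on $\Omega_5$, and $\Psi\ll_A(X(1+|x|))^{-A}$ outside $\Omega_7$. Put $F_\theta=\Psi f_\theta$. We have $w_0-|w'|\ll1/X\le Xs^2$ and $X^\eta\le Ts^2$. Hence $\widehat F_\theta$ is supported in a plate over the cap $\theta$ of radius $s$.

\begin{proposition}\label{propmom}
Let $\mu=VT^{-1-d/2}$. For $2\le q\le3$,
\begin{equation}\label{mom}
\EE\sum_\theta\|F_\theta\|_q^q\lessapprox\frac VT(1+\mu)^{q-2}.
\end{equation}
\end{proposition}

\begin{proof}
The case $q=2$ follows from Lemma \ref{lemsector}. By H\"older's inequality, it remains to treat $q=3$.

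Let $x\in\Omega_7$. By Lemma \ref{lemgeo}, $|f_\theta(x)|\ll Z_{gh}(L,\delta)$ up to a negligible error, where $L=CXs$ and $\delta=Cs^2$. Here $L^d\delta\lessapprox\mu$. Put $a_0=X^\eta(1+L^d\delta)$. By the case $q=2$, the values $|f_\theta(x)|\ll a_0$ contribute $\lessapprox a_0V/T$. By Lemma \ref{lemST}, summed over dyadic $a_0\le a\ll L^d$, the larger values contribute $\lessapprox\mu^2$ for each $\theta$. There are $O(T^{d/2})$ caps, and $T^{d/2}\mu^2=\mu V/T$.
\end{proof}

\section{Proofs of the theorems}\label{secproof}

\subsection{Reduction to a single frequency}
Let $X$ run over large powers of $2$, with $R=X$ and $V=X^d$. Let $T_1$ be the least power of $2$ exceeding $X^{4\eta}$. Let $T_0$ be a power of $2$ that is either $\asymp V^{1/2}$ or equal to $V$.

Fix a function $\Theta$ decreasing from $1$ to $0$, such that $\Theta'$ is a Schwartz function with Fourier support in $[-1,1]$. A Littlewood--Paley decomposition of $\Theta'$ gives
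\begin{equation}\label{LP}
\Theta(T_0t)=\Theta_1(T_1t)+\sum_{T_1<T\le T_0}\psi_T(Tt).
\end{equation}
Here $T$ is dyadic, the $\psi_T$ are band functions, and $\Theta_1'$ has bounded Schwartz seminorms. Let $f_T$ be the function $f$ formed with $\psi_T$. Let $D\subset\HH^n$ be the unit ball around $o$. For $z\in D$ put
\[
f_T^*(z)=\sup_{2^{-5}\le t\le2^5}|f_T(tz)|.
\]
From now on, implied constants may depend on $g$ and $z$.

\begin{lemma}\label{lemred}
Let $g\in G$, $z\in D$ and $X\le U_1\le U_2\le5X$. Put $\delta=(U_2-U_1)/X+1/T_0$. Then
\[
|\cE(U_2;gz)-\cE(U_1;gz)|\lessapprox\frac V{T_0}+V^{1/2}\delta+\sum_{T_1<T\le T_0}\min(1,T\delta)f_T^*(z).
\]
\end{lemma}

\begin{proof}
Move $U_1$ and $U_2$ outwards, or inwards, by $X^{1+\eta}/T_0$, and call the results $U_1'$ and $U_2'$. Up to a negligible error,
\[
\phi(U)=\zeta(U/X)\bigl(\Theta(T_0(U/U_2'-1))-\Theta(T_0(U/U_1'-1))\bigr)
\]
is a majorant, respectively a minorant, of $\mathbf 1_{(U_1,U_2]}$. Since $\cN$ is nondecreasing, Lemma \ref{lemspec}(a) allows us to replace the increment of $\cE$ by $\cE[\phi](gz)$, at a cost $\lessapprox V/T_0$.

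Now insert \eqref{LP}. By \eqref{pointwise}, the term with $\Theta_1$ is $\lessapprox V^{1/2}\delta$. By \eqref{fE}, the term with $\psi_T$ equals $f_T(Xz/U_2')-f_T(Xz/U_1')$, up to a negligible error. The function $t\mapsto f_T(tz)$ is $O(V)$ on $\R$ and has frequencies $O(T)$. So on $[1/8,2]$ its derivative is $O(Tf_T^*(z))$, up to a negligible error. The lemma follows.
\end{proof}

Call a pair $(q,e)$, with $2\le q\le3$, \emph{admissible} if
\[
\nu\{|F|>\alpha\}\ll_\eps T^{1+e+\eps}\alpha^{-q}\sum_\theta\|F_\theta\|_q^q
\]
holds in the setting of Section \ref{secmax}. Result (C) and Propositions \ref{proptri} and \ref{propdec} provide admissible pairs.

\begin{lemma}\label{lemae}
Let $(q,e)$ be admissible. Almost every $g$ has the following property. For every $\kappa$-dimensional measure $\nu_0$ on $D$ and $\nu_0$-almost every $z$, we have
\[
f_T^*(z)^q\lessapprox VT^e\bigl(1+VT^{-1-d/2}\bigr)^{q-2}
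\]
for all large $X$ and all dyadic $T_1<T\le T_0$.
\end{lemma}

\begin{proof}
By Markov's inequality and the Borel--Cantelli lemma, for almost every $g$ the bound \eqref{mom} holds without the expectation, for all large $X$ and all $T$. Fix such a $g$.

Choose a Borel function $t(z)\in[2^{-5},2^5]$ with $|f_T(t(z)z)|\ge f_T^*(z)/2$. Let $\nu$ be the image of $\nu_0$ under $z\mapsto t(z)z$. Radial projection is Lipschitz on $\Omega_5$, so $\nu$ is $\kappa$-dimensional, uniformly in $X$ and $T$.

Dilate $\R^{n+1}$ by the factor $Ts^2=X^{2\eta}$. This puts the $F_\theta$ in the setting of Section \ref{secmax}, with $s^{-2}$ in place of $T$, and costs only factors $X^{O(\eta)}$. By admissibility, the asserted bound fails on a set of $\nu_0$-measure $O(X^{-\eta})$. This is summable over dyadic $T$ and $X$, and we apply the Borel--Cantelli lemma again.
\end{proof}

Countably many balls $gD$, with $g$ as in Lemma \ref{lemae}, cover $\HH^n$. By Frostman's lemma, a Borel set that is null for all $\kappa$-dimensional measures has $\kappa$-dimensional Hausdorff measure zero. We may also let $\eta\to0$ along a sequence. In view of Lemma \ref{lemspec}(c), it therefore suffices to bound the right side of Lemma \ref{lemred} using Lemma \ref{lemae}. Bounds for $E(X;z)$ itself then follow by summing over dyadic intervals.

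\subsection{Proof of Theorem \ref{thdim}}
Here $V=X$ and $\beta=2-\kappa$. Take $T_0\asymp X^{1/2}$, so that $XT^{-3/2}\ge1$. Since $\beta\le\kappa$, Proposition \ref{proptri} shows that $(2+\beta/3,\beta/2)$ is admissible. Lemma \ref{lemae} gives
\[
f_T^*(z)^{2+\beta/3}\lessapprox XT^{\beta/2}(XT^{-3/2})^{\beta/3}=X^{1+\beta/3}.
\]
Thus, for every $T$,
\[
f_T^*(z)\lessapprox X^{(3+\beta)/(6+\beta)}=X^{(5-\kappa)/(8-\kappa)}.
\]
The remaining terms in Lemma \ref{lemred} are $O(X^{1/2})$. \qed

\subsection{Proof of Theorem \ref{thplane}(a)}
Here $V=X^2$ and $\beta=3-\kappa\le8/5$. Take $T_0=X$, so that $VT^{-2}\ge1$. By (C) and Proposition \ref{propdec}, the pairs $(2,\beta/2)$ and $(8/3,5\beta/6)$ are admissible. Hence
\[
f_T^*(z)\lessapprox\min\bigl(V^{1/2}T^{\beta/4},\ V^{5/8}T^{5\beta/16-1/2}\bigr).
\]
The first bound is nondecreasing in $T$ and the second is nonincreasing. They agree at $T=V^{2/(8-\beta)}$, where both equal $V^{4/(8-\beta)}=X^{8/(5+\kappa)}$. The remaining terms in Lemma \ref{lemred} are $O(X)$. \qed

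\subsection{Proof of Theorems \ref{thshort} and \ref{thplane}(b)}
Take $\kappa=n$, $T_0=V$ and $q=2+2/n$. By Proposition \ref{propdec}, the pair $(q,0)$ is admissible. Since $(1+d/2)(q-2)/q=1/2$, Lemma \ref{lemae} gives
\[
f_T^*(z)\lessapprox V^{1/q}+V^{1-1/q}T^{-1/2}.
\]
We have $\min(1,T\delta)T^{-1/2}\le\delta^{1/2}$. So Lemma \ref{lemred} yields
\[
|\cE(U_2;gz)-\cE(U_1;gz)|\lessapprox V^{1/q}+V^{1-1/q}\Bigl(\frac{U_2-U_1}X\Bigr)^{1/2}.
\]
An interval of length $Y$ corresponds to $U_2-U_1\asymp Y$. For $n=2$ we have $V=X$ and $q=3$, and the bound is $X^{1/3}+X^{1/6}Y^{1/2}$. For $n=3$ we have $V=X^2$ and $q=8/3$, and the bound is $X^{3/4}(1+Y^{1/2})$. \qed

\end{document}
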